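\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}

\newcommand\GG{\operatorname{GG}}
\newcommand\Var{\operatorname{Var}}
\newcommand\BV{\mathrm{BV}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\cc{\mathbf{c}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\qbinom[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand\qhyper[5]{{}_{#1}\phi_{#2}\left(#3;#4;#5\right)}

\title[Continued fractions on the unit circle]{The G\"ollnitz--Gordon and
Ramanujan--Selberg continued fractions on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

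\begin{document}

\begin{abstract}
Bowman and Mc Laughlin showed that each of the three Ramanujan--Selberg continued fractions diverges on an uncountable null subset of the unit circle. They conjectured divergence almost everywhere, and they left open whether the G\"ollnitz--Gordon continued fraction diverges even at uncountably many points. Our first main result determines where the G\"ollnitz--Gordon fraction converges on the unit circle: exactly at the roots of unity whose order is odd or congruent to $4$ modulo $8$. Our second main result is that the Ramanujan--Selberg fractions diverge at every point of the circle other than a root of unity. We regard the convergents as ratios of $q$-Lommel polynomials, and we bound these polynomials by constructing Mordell integrals that take the place of the $q$-Bessel functions when $|q|=1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the convergence of four classical $q$-continued fractions when $|q|=1$. The \emph{G\"ollnitz--Gordon continued fraction} is
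\[
\GG(q)=1+q+\cfrac{q^2}{1+q^3+\cfrac{q^4}{1+q^5+\cfrac{q^6}{1+q^7+\cdots}}},
\]
and the \emph{Ramanujan--Selberg continued fractions} are
\begin{align*}
S_1(q)&=1+\frac{q}{1+{}}\;\frac{q+q^2}{1+{}}\;\frac{q^3}{1+{}}\;\frac{q^2+q^4}{1+{}}\cdots,\\
S_2(q)&=1+\frac{q+q^2}{1+{}}\;\frac{q^4}{1+{}}\;\frac{q^3+q^6}{1+{}}\;\frac{q^8}{1+{}}\cdots,\\
S_3(q)&=1+\frac{q+q^2}{1+{}}\;\frac{q^2+q^4}{1+{}}\;\frac{q^3+q^6}{1+{}}\;\frac{q^4+q^8}{1+{}}\cdots.
\end{align*}
The last one is Ramanujan's cubic continued fraction, up to normalization. All four converge in $\widehat\CC=\CC\cup\{\infty\}$ for $|q|<1$.

The study of such fractions on the unit circle goes back to a theorem of 1917.

\begin{thm}[Schur, \cite{Schur}]
Let $q$ be a root of unity of order $d$. The Rogers--Ramanujan continued fraction $1+\frac{q}{1+{}}\,\frac{q^2}{1+{}}\,\frac{q^3}{1+{}}\cdots$ converges if and only if $5\nmid d$.
\end{thm}

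Zhang \cite{Zhang} studied $S_1,S_2,S_3$ at roots of unity. At the other points of the circle the fractions are not periodic, and the usual convergence tests do not apply.

We write $e(x)=e^{2\pi ix}$ and $(a;q)_n=\prod_{l=0}^{n-1}(1-aq^l)$, and we denote the chordal distance on $\widehat\CC$ by $\chi(v,w)=|v-w|/\sqrt{(1+|v|^2)(1+|w|^2)}$. The following weak form of convergence is due to Jacobsen \cite{Jacobsen}.

\begin{defn}
Let $A_n/B_n$ be the $n$th convergent of a continued fraction, and put $f_n(w)=(A_n+wA_{n-1})/(B_n+wB_{n-1})$. The fraction \emph{converges generally} if there are $v_n,w_n\in\widehat\CC$ with $\liminf\chi(v_n,w_n)>0$ such that $f_n(v_n)$ and $f_n(w_n)$ have a common limit in $\widehat\CC$.
\end{defn}

Convergence implies general convergence, as one sees from $v_n=0$ and $w_n=\infty$.

Bowman and Mc Laughlin \cite{BM1} found a way to prove divergence at points that are extremely close to roots of unity, and Ciolan and Neiss \cite{CN} refined it. In \cite{BM2,BM3} Bowman and Mc Laughlin used it to show that each $S_i$ fails to converge, even generally, on an uncountable set of measure zero. They raised two problems in \cite[Section~3]{BM2}. One is to prove that these fractions diverge almost everywhere on the circle. The other concerns $\GG$, to which they could not apply their method, because they knew its behavior at roots of unity only from computer experiments. They hoped to show that $\GG$ diverges at uncountably many points. We know of no later progress on either problem for these four fractions.

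Our first main result describes $\GG$ on the whole circle.

\begin{thm}\label{thm:GG}
Let $|q|=1$. Then $\GG(q)$ converges if and only if $q$ is a root of unity whose order is odd or congruent to $4$ modulo $8$. It converges generally if and only if $q$ is a root of unity whose order is not congruent to $2$ modulo $4$.
\end{thm}

Our second main result proves the almost everywhere conjecture for $S_1,S_2,S_3$, with no exceptional points besides roots of unity.

\begin{thm}\label{thm:RS}
If $|q|=1$ and $q$ is not a root of unity, then none of $S_1(q)$, $S_2(q)$, $S_3(q)$ converges generally. In particular they all diverge.
\end{thm}

The proofs are uniform in $q$. They give an absolute constant $c>0$ such that, for all four fractions and every $q$ on the circle that is not a root of unity,
\[
\limsup_{n\to\infty}\chi(A_n/B_n,\,A_{n-1}/B_{n-1})\ge c.
\]

\medskip

Kim and Stanton \cite{KS} study a ratio of $q$-Bessel functions through its finite version, the ratio of $q$-Lommel polynomials obtained by truncating its continued fraction. For Jackson's $q$-Bessel functions this continued fraction is \cite[Section~6]{KS}
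\begin{equation}\label{eq:Jackson}
(1-c)\,\frac{\qhyper21{0,0}{c}{Q,z}}{\qhyper21{0,0}{cQ}{Q,z}}
=1-c+\cfrac{cz}{1-cQ+\cfrac{czQ}{1-cQ^2+\cdots}},
\end{equation}
and the polynomials are those of Ismail \cite{Ismail}. The case $Q=q^2$, $c=z=-q$ is $\GG(q)$. The $S_i$ are special or limiting cases of Heine's fraction, which is treated in the same section of \cite{KS}.

Lommel polynomials are the coefficients that express $J_{\nu+m}$ in terms of $J_\nu$ and $J_{\nu-1}$. They are therefore bounded if there are two independent ``Bessel functions'' that have the same size at order $\nu+m$ as at order $\nu$. The series in \eqref{eq:Jackson} cannot serve for this purpose when $|q|=1$. We construct substitutes for them, adapted to a rational approximation with denominator $m$, as Gaussian integrals of rational functions. For the $S_i$ there is a second difficulty, because a partial numerator may nearly vanish. The polynomials are then unbounded, and we have to match their size with that of a determinant.

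\medskip

The paper has the following plan. Section~\ref{sec:cf} gives a divergence criterion. Section~\ref{sec:gauss} estimates Gauss sums weighted by $q$-shifted factorials, and Section~\ref{sec:mordell} constructs the integrals. Theorems~\ref{thm:GG} and \ref{thm:RS} are proved in Sections~\ref{sec:GG} and \ref{sec:RS}. Section~\ref{sec:open} lists some open problems.

\section{Continued fractions and general convergence}\label{sec:cf}

In this section we reduce divergence to an inequality for matrices. Consider $b_0+\frac{a_1}{b_1+{}}\,\frac{a_2}{b_2+{}}\cdots$ with all $a_n\ne0$. Put $a_0=1$ and
\[
M_n=\begin{pmatrix}A_n&A_{n-1}\\B_n&B_{n-1}\end{pmatrix}
=\begin{pmatrix}b_0&1\\a_0&0\end{pmatrix}\cdots\begin{pmatrix}b_n&1\\a_n&0\end{pmatrix},
\qquad \cc_n=\begin{pmatrix}A_n\\B_n\end{pmatrix}.
\]
Thus $\cc_n=b_n\cc_{n-1}+a_n\cc_{n-2}$ and $|\det M_n|=|a_1\cdots a_n|$. If
\begin{equation}\label{eq:rec}
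u_n=b_nu_{n+1}+a_{n+1}u_{n+2}\qquad(0\le n<m),
\end{equation}
then by induction
\begin{equation}\label{eq:lommel}
\begin{pmatrix}u_0\\u_1\end{pmatrix}=M_{m-1}\begin{pmatrix}u_m\\a_mu_{m+1}\end{pmatrix}.
\end{equation}
This is the Bessel--Lommel relation in matrix form. We use $|\cdot|$ for the Euclidean norm of a vector and for the operator norm of a matrix.

\begin{lem}\label{lem:crit}
Suppose that $|M_{m-1}|\,|M_m|\le C|\det M_{m-1}|$ for infinitely many $m$. Then the fraction does not converge generally, and $\chi(A_{m-1}/B_{m-1},A_{m-2}/B_{m-2})\ge1/C$ for these $m$.
\end{lem}

\begin{proof}
Represent points of $\widehat\CC$ by unit vectors in $\CC^2$. Then $\chi$ is the modulus of the determinant. Since $|\cc_{m-1}|\le|M_m|$ and $|\cc_{m-2}|\le|M_{m-1}|$, the second claim follows.

Suppose that the fraction converges generally to the point represented by $\mathbf f$, and put $\ell=\det(\mathbf f,\cdot)$. Then $\ell(M_n\mathbf v)=o(|M_n|)$ for two unit vectors $\mathbf v$, depending on $n$, whose determinant is bounded away from $0$. Hence $\ell$ is $o(|M_n|)$ on both columns of $M_n$. It follows that
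\[
|\det M_{m-1}|\le|\ell(\cc_{m-1})|\,|\cc_{m-2}|+|\ell(\cc_{m-2})|\,|\cc_{m-1}|=o(|M_{m-1}|\,|M_m|),
\]
a contradiction.
\end{proof}

\section{$q$-shifted factorials and Gauss sums}\label{sec:gauss}

In this section we show that a Gauss sum of length $m$ is still $O(\sqrt m)$ when it is weighted by $q$-shifted factorials of length $m$, provided that $m$ is well chosen. Let $\alpha$ be irrational and put
\[
q=e(\alpha/2),\qquad Q=q^2=e(\alpha).
\]
We write $\|x\|$ for the distance from $x$ to $\ZZ$.

\begin{defn}
A positive integer $m$ is \emph{admissible} if $m\|m\alpha\|\le1/\sqrt5$ and
\begin{equation}\label{eq:adm}
\sqrt n\,\|n\alpha\|\ge\sqrt m\,\|m\alpha\|\qquad(1\le n\le m).
\end{equation}
\end{defn}

\begin{lem}\label{lem:adm}
There are infinitely many admissible integers.
\end{lem}

\begin{proof}
By Hurwitz's approximation theorem, $N\|N\alpha\|<1/\sqrt5$ for infinitely many $N$. For such an $N$ let $m$ minimize $\sqrt n\,\|n\alpha\|$ over $1\le n\le N$. Then $m\|m\alpha\|\le N\|N\alpha\|$, so $m$ is admissible. The minimum is positive and tends to $0$, so $m\to\infty$ with $N$.
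\end{proof}

From now on $m$ is a large admissible integer, except where $q$ is said to be a root of unity. Replacing $\alpha$ by $-\alpha$ conjugates all the matrices $M_n$, so we may assume that
\[
m\alpha=p+\delta,\qquad p\in\ZZ,\qquad \delta=\eta/m,\qquad 0<\eta\le1/\sqrt5 .
\]
By \eqref{eq:adm} with $n=m/\gcd(p,m)$, we have $\gcd(p,m)=1$. Let $p\bar p\equiv1\pmod m$ and $\theta=\bar p/m$. Implied constants may depend on the parameters $\kappa$ and $L$ introduced below, but on nothing else. In particular they do not depend on $\eta$.

\begin{lem}\label{lem:disc}
Let $f$ have period $1$, mean $0$, and variation $\Var f$ over a period. For integers $1\le T\le m$,
\[
\Bigl|\sum_{t=1}^Tf(t\theta)\Bigr|\le3\,\eta^{-1}T^{3/4}\Var f.
\]
\end{lem}

\begin{proof}
Dirichlet's theorem gives coprime $a,b$ with $1\le b\le\sqrt T$ and $|b\theta-a|<T^{-1/2}$. The integer $n=m\|b\theta\|$ lies in $[1,m/2]$ and satisfies $np\equiv\pm b\pmod m$, so $\|n\alpha\|\le2b/m$. By \eqref{eq:adm} we get $\|b\theta\|^{1/2}\ge\eta/(2b)$, and hence $b\ge\eta T^{1/4}/2$.

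The rest is the Denjoy--Koksma argument. Since $|\theta-a/b|<b^{-2}$, for any $b$ consecutive values of $t$ there is a partition of $\RR/\ZZ$ into $b$ equal arcs, each containing one of the points $t\theta$. Such a block therefore contributes at most $\Var f$. So does each of the fewer than $b$ remaining terms. The total is at most $(T/b+b)\Var f$.
\end{proof}

For a function $V$ on $\{0,1,\dots,m\}$ put $\|V\|_{\BV}=\max|V|+\Var V$, where $\Var V=\sum_j|V(j+1)-V(j)|$. This norm is submultiplicative.

\begin{defn}
Fix $h\in\ZZ$. For $t\in\ZZ$ and $0\le j\le m$, let $y_t(j)=l/m$, where $l$ is the integer with $j\le l<j+m$ and $lp+h\equiv t\pmod m$. Put
\[
D_h(j)=\eta\sum_{0<|t|<m/2}\frac{y_t(j)}{t}.
\]
\end{defn}

Note that $0\le y_t(j)<2$, and that $y_t$ is constant in $j$ apart from one jump of size $1$. The next lemma compares a $q$-shifted factorial with its value at a root of unity. Such comparisons are familiar from the theory of Sudler products; see, for example, \cite{Lubinsky}.

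\begin{lem}\label{lem:prod}
Let $s\in\CC$ and $Y=m|\Im s|$, and write $ms=h+w$ with $h\in\ZZ$ and $|\Re w+\eta|\le1/2$. For $0\le j\le m$, the factors of $(Q^je(s);Q)_m$ are
\[
\phi_t(j)=1-e\Bigl(\frac{t+w+\eta y_t(j)}{m}\Bigr),\qquad -m/2<t\le m/2.
\]
They satisfy
\begin{equation}\label{eq:factor}
|\phi_t(j)|=\frac{|t+w+\eta y_t(j)|}{m}\,e^{O(1+Y)},\qquad |t+w+\eta y_t(j)|\ge\frac{|t|}{20},
\end{equation}
and
\[
\prod_{t\ne0}\phi_t(j)=mV(j)\exp D_h(j),\qquad\text{where}\quad \|V^{\pm1}\|_{\BV}\le e^{O(1+Y)}.
\]
\end{lem}

\begin{proof}
The first statement follows from $\alpha=p/m+\eta/m^2$. For $0\le y\le2$ we have $|\Re w+\eta y|\le1/2+\eta<0.95$. Also $|1-e(z)|=|z|e^{O(1+|\Im z|)}$ for $|\Re z|\le0.95$. These two facts give \eqref{eq:factor}.

The function $\pi\cot\pi z-1/z$ is bounded for $|\Re z|\le3/4$. Hence for $t\ne0$ and $z$ on the segment from $t+w$ to $t+w+2\eta$,
\[
\frac{d}{dz}\log\bigl(1-e(z/m)\bigr)=\frac1z+O\Bigl(\frac1m\Bigr)=\frac1t+O\Bigl(\frac1m+\frac{1+Y}{t^2}\Bigr).
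\]
Integration gives
\[
\phi_t(j)=\bigl(1-e((t+w)/m)\bigr)\exp\bigl(\eta y_t(j)/t+r_t(j)\bigr),
\]
where $r_t(j)=O(1/m+(1+Y)/t^2)$ and $r_t$ has at most one jump. Thus $\|\sum_tr_t\|_{\BV}\ll1+Y$. The term $\eta y_t/t$ with $t=m/2$, if it is present, may be included in this error. Finally,
\[
\prod_{t\ne0}\bigl(1-e((t+w)/m)\bigr)=\frac{1-e(w)}{1-e(w/m)},
\]
which is read as $m$ when $w=0$. It does not depend on $j$ and has modulus $me^{O(1+Y)}$.
\end{proof}

We need Weyl's bound for quadratic sums in the form that has no logarithm.

\begin{thm}[Fiedler, Jurkat and K\"orner, {\cite[Theorem~6]{FJK}}]\label{thm:FJK}
Let $\vartheta,\xi\in\RR$, and let $a$ and $b\ge1$ be coprime integers with $|\vartheta-a/b|\le b^{-2}$. Then the sum of $e(\vartheta j^2+\xi j)$ over $N$ consecutive integers $j$ is $O(N/\sqrt b+\sqrt b)$, with an absolute constant.
\end{thm}

\begin{lem}\label{lem:short}
Let $\kappa\ne0$ be rational, $\xi\in\RR$, and $1/m\le\rho\le2$. If $J\subseteq[0,m]$ consists of at most $\rho m$ consecutive integers, then
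\[
\sum_{j\in J}e(\kappa\alpha j^2+\xi j)\ll\sqrt m\,\min(1,\rho^{1/4}/\eta).
\]
\end{lem}

\begin{proof}
The reduced denominator of $\kappa p/m$ is comparable to $m$. Theorem~\ref{thm:FJK} with $\vartheta=\kappa p/m$, and partial summation against $e(\kappa\eta j^2/m^2)$, give the bound $O(\sqrt m)$.

Now write $\kappa=\kappa_1/\kappa_2$ with integers $\kappa_1,\kappa_2$, and put $X=m\sqrt\rho/(2|\kappa_1|)$. Then $X\ge1$, since $m$ is large. Choose coprime $a,b$ with $1\le b\le X$ and $|b\kappa\alpha-a|<1/X$. Then $n=|\kappa_1|b$ satisfies $n\le m$ and $\|n\alpha\|\ll1/X$. So \eqref{eq:adm} gives $\sqrt b\gg\eta X/\sqrt m\gg\eta\sqrt{\rho m}$. By Theorem~\ref{thm:FJK} the sum is $O(\sqrt{\rho m}/\eta+\sqrt X)$, which gives the second bound.
\end{proof}

\begin{prop}\label{prop:gauss}
Let $\kappa\ne0$ be rational and $\xi\in\RR$. Let $D=\pm D_h$ or $D=D_h-D_{h'}$. Then for every function $V$,
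\[
\sum_{j=0}^mV(j)\exp(D(j))\,e(\kappa\alpha j^2+\xi j)\ll\sqrt m\,\|V\|_{\BV}.
\]
\end{prop}

\begin{proof}
By partial summation we may take $V$ to be the indicator function of an interval $I$. For $T=1,2,4,\dots$ below $m/2$, let $D^T$ be the part of $D$ with $T\le|t|<2T$, and let $D^{<T}$ be the part with $|t|<T$. Clearly $\|D^T\|_{\BV}\ll\eta$.

For fixed $j$ we have $y_t(j)=f(t\theta)$, where $f(y)=j/m+\{y-h\theta-j/m\}$ and the braces denote the fractional part. Lemma~\ref{lem:disc} for $f(y)-f(-y)$ and partial summation give $\max|D^T|\ll T^{-1/4}$. Hence $D^{<T}$ is uniformly bounded, and its variation is $O(\eta\log2T)$. Therefore
\[
\exp D=1+\sum_TW_T,\qquad W_T=\exp(D^{<T})\bigl(\exp(D^T)-1\bigr),
\]
where $\max|W_T|\ll T^{-1/4}$ and $\|W_T\|_{\BV}\ll\eta$.

By Lemma~\ref{lem:short} the term $1$ contributes $O(\sqrt m)$, and $W_T$ contributes $O(\eta\sqrt m)$. For a second bound, cut $I$ into at most $H=\lceil T^{1/4}\rceil$ intervals of at most $2m/H$ integers, and sum by parts on each. Lemma~\ref{lem:short} shows that the contribution of $W_T$ is
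\[
\ll(H\max|W_T|+\Var W_T)\,\sqrt m\,H^{-1/4}/\eta\ll\sqrt m\,T^{-1/16}/\eta.
\]
The geometric mean of the two bounds is $\sqrt m\,T^{-1/32}$, and its sum over $T$ is $O(\sqrt m)$.
\end{proof}

\section{Theta functionals and Mordell integrals}\label{sec:mordell}

In this section we construct the linear functionals that will produce solutions of \eqref{eq:rec}. Fix an integer $L\ge1$ and $\beta\in\RR$, and define
\[
(\sigma f)(x)=e(\beta)x^Lf(Qx).
\]
Then $(\sigma^jf)(x)=\gamma_jx^{Lj}f(Q^jx)$, where $\gamma_j=e\bigl(j\beta+L\alpha\binom j2\bigr)$.

\begin{defn}
A \emph{theta functional of level $L$} is a linear functional $\Lambda$ on $\CC[x,x^{-1}]$ such that $\Lambda\circ\sigma=\Lambda$ for some $\beta$, and $|\Lambda(x^r)|\le1$ for all $r$.
\end{defn}

Once $\beta$ is given, such a functional is determined by its values on $1,x,\dots,x^{L-1}$. The name comes from the case $|Q|<1$, in which the theta series $\sum_{j\in\ZZ}(\sigma^jf)(1)$ is $\sigma$-invariant. For $|Q|=1$ we sum over $m$ values of $j$ only, and we restore the invariance by an integral of the kind studied by Mordell \cite{Mordell}.

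Let $f$ be a rational function whose poles in $\CC\setminus\{0\}$ lie on the unit circle, and put
\[
f^\sharp(s)=\sum_{j=0}^{m-1}(\sigma^jf)(e(s)).
\]
For $k\in\ZZ+Lp(m-1)/2$ let
\begin{equation}\label{eq:sk}
s_k=\frac{k}{Lm}-\frac\beta L+\frac{\delta}{2m},\qquad g_k(s)=e\Bigl(\frac{Lm(s-s_k)^2}{2\delta}\Bigr).
\end{equation}
Choose a real number $s_k^*$ with $m|s_k^*-s_k|\le2\eta$, and let $\mathcal C_k$ be the line $s_k^*+e(1/8)\RR$. If $f^\sharp$ has no pole at $s_k^*$, define
\[
\Lambda_k(f)=e(-1/8)\sqrt{Lm/\delta}\int_{\mathcal C_k}f^\sharp(s)g_k(s)\,ds.
\]
The integral converges, since $g_k$ has Gaussian decay on $\mathcal C_k$ and $f^\sharp$ grows at most exponentially. We fix a set $K$ of $L$ consecutive values of $k$.

\begin{prop}\label{prop:mordell}
The functionals $\Lambda_k$ have the following properties.
\begin{enumerate}
\item If $f(e(s))$ has no pole in $[s_k^*,s_k^*+\delta]$, then $\Lambda_k(f-\sigma f)=0$.
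\item Given numbers $\lambda_0,\dots,\lambda_{L-1}$ of modulus at most $1$, there are numbers $c_k$ with $|c_k|\le m^{-1/2}$ such that $\sum_{k\in K}c_k\Lambda_k(x^r)=\lambda_r$ for $0\le r<L$.
\item If $|f^\sharp(s)|\le\sqrt m\,e^{O(1+m|\Im s|)}$ on $\mathcal C_k$, then $\Lambda_k(f)\ll\sqrt m$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eq:sk} and the condition on $k$,
\[
\frac{g_k(s+\delta)}{g_k(s)}=e\Bigl(Lms-k+m\beta+\frac{L\delta(m-1)}2\Bigr)=\gamma_me(Lms).
\]
Since $Q^m=e(\delta)$, the integrand for $f-\sigma f$ telescopes to
\[
f(e(s))g_k(s)-f(e(s+\delta))g_k(s+\delta).
\]
All poles of $f(e(s))$ are real, so none lies between $\mathcal C_k$ and $\mathcal C_k+\delta$. The integral vanishes by Cauchy's theorem.

(2) The normalized integral of $e(Ns)g_k(s)$ is $e(Ns_k-N^2\delta/(2Lm))$. Taking $N=Lj+r$, we find that $\Lambda_k(x^r)=\omega_r\lambda(k,r)$, where $|\omega_r|=1$, $\omega_r$ does not depend on $k$, and
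\[
\lambda(k,r)=\sum_{j=0}^{m-1}e\Bigl(\frac pm\Bigl(L\binom j2+jr\Bigr)+\frac{k(Lj+r)}{Lm}\Bigr).
\]
The summand has period $m$ in $j$. The shift $j\mapsto j+1$ gives $\lambda(k,r)=e(k/m)\lambda(k+Lp,r)$, and clearly $\lambda(k+Lm,r)=\lambda(k,r)$. As $\gcd(p,m)=1$, the product $\lambda(k,r)\overline{\lambda(k,r')}$ has period $L$ in $k$.

Let $0\le r,r'<L$. By orthogonality of characters, the sum of this product over $Lm$ consecutive values of $k$ is $Lm^2$ if $r=r'$ and $0$ otherwise. So the matrix $(\Lambda_k(x^r))_{k\in K,\,0\le r<L}$ is $\sqrt{Lm}$ times a unitary matrix, which proves (2).

(3) Put $s=s_k^*+e(1/8)y/m$. Then $|g_k(s)|\le\exp(-\pi Ly^2/\eta+O(|y|))$, and hence
\[
|\Lambda_k(f)|\le\sqrt m\,\sqrt{L/\eta}\int_\RR\exp\bigl(-\pi Ly^2/\eta+O(1+|y|)\bigr)\,dy\ll\sqrt m.\qedhere
\]
\end{proof}

We will check the hypothesis of (3) as follows. Let $x=e(s)$, $Y=m|\Im s|$, and let $N=O(m)$ be an integer. Then
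\begin{equation}\label{eq:phase}
\gamma_jx^{Lj}(Q^jx)^N=V_0(j)\,e\bigl(\tfrac L2\alpha j^2+\xi j\bigr),\qquad\|V_0\|_{\BV}\le e^{O(1+Y)},
\end{equation}
where $\xi$ is real and $V_0(j)=x^N|x|^{Lj}$.

\begin{prop}\label{prop:theta}
If $\Lambda$ is a theta functional of level $L$, then
\[
\Lambda((x;Q)_m)\ll1,\qquad\Lambda((x;Q)_{m+1})\ll1,\qquad\Lambda((x;Q)_{m-1})\ll\sqrt m.
\]
\end{prop}

\begin{proof}
By parts (1) and (2) of Proposition~\ref{prop:mordell}, $\Lambda=\sum_{k\in K}c_k\Lambda_k$ with $|c_k|\le m^{-1/2}$. Let $f=x^N(x;Q)_m$ with $N\in\{0,1\}$. Lemma~\ref{lem:prod} gives $(Q^je(s);Q)_m=m\phi_0(j)V(j)\exp D_h(j)$, where $\|m\phi_0V\|_{\BV}\le e^{O(1+Y)}$. By \eqref{eq:phase} and Proposition~\ref{prop:gauss}, $|f^\sharp(s)|\le\sqrt m\,e^{O(1+Y)}$. So $\Lambda(f)\ll1$ by part (3), and the first two bounds follow.

For the third, the $q$-binomial theorem gives
\[
\Lambda((x;Q)_{m-1})=\sum_{r=0}^{m-1}Q^{(m-1)r}\Lambda(x^r)\prod_{l=1}^r\frac{1-Q^{l-m}}{1-Q^l}.
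\]
Apply Lemma~\ref{lem:prod} with $e(s)=Q^{1-m}$. For $j<m$ one factor vanishes, and by \eqref{eq:factor} it is $\phi_0(j)$. The product over $l$ is therefore
\[
\prod_{t\ne0}\frac{\phi_t(0)}{\phi_t(r)}=\frac{V(0)}{V(r)}\exp\bigl(D_h(0)-D_h(r)\bigr).
\]
Here $D_h(0)=O(1)$, as was shown in the proof of Proposition~\ref{prop:gauss}. By invariance, $\Lambda(x^r)$ is $e(-\alpha r^2/(2L)+(\alpha/2-\beta/L)r)$ times a function of period $L$ and modulus at most $1$. We expand this function in the characters $e(ar/L)$ and apply Proposition~\ref{prop:gauss} with $\kappa=-1/(2L)$.
\end{proof}

\section{The G\"ollnitz--Gordon continued fraction}\label{sec:GG}

In this section we prove Theorem~\ref{thm:GG}. Here $a_n=q^{2n}$ and $b_n=1+q^{2n+1}$. We take $L=4$ and $\beta=(3\alpha+1)/2$, so that
\[
(\sigma f)(x)=-q^3x^4f(Qx),\qquad\gamma_j=(-1)^jq^{4j^2-j}.
\]
For $n\ge0$ define
\begin{align*}
F_n(x)&=x^{2n}\,\frac{1-Q^nx^2}{1-x}\,\frac{(x;Q)_n}{(-qx;Q)_n},\\
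U_n(x)&=x^{2n}P_n(x)\,\frac{(x;Q)_n}{(-qx;Q)_{n+1}},\qquad P_n(x)=1+(1+qQ^n)x-Q^nx^2.
\end{align*}
In particular $F_0=1+x$ and $F_1=x^2-qx^3$. The function $F_n$ comes from the summand of the well-poised series behind the G\"ollnitz--Gordon identities; see \cite{Andrews}. The idea of setting the free parameter of such a series equal to a power of the base is taken from Garrett, Ismail and Stanton \cite{GIS}. The following identity holds for every $q\ne0$.

\begin{lem}\label{lem:cert}
For $n\ge0$ we have $F_n-b_nF_{n+1}-a_{n+1}F_{n+2}=U_n-\sigma U_n$.
\end{lem}

\begin{proof}
Put $z=Q^n$ and divide by $x^{2n}(x;Q)_n/\bigl((1-x)(-qx;Q)_{n+2}\bigr)$. The claim becomes
\begin{multline*}
(1-zx^2)(1+qzx)(1+q^3zx)-(1+qz)x^2(1-q^2zx^2)(1-zx)(1+q^3zx)\\
-q^2zx^4(1-q^4zx^2)(1-zx)(1-q^2zx)\\
=(1-x)(1+q^3zx)P_n(x)+q^3z^2x^4(1-zx)(1+qx)P_n(q^2x).
\end{multline*}
Regard $q$ and $z$ as indeterminates. Both sides have degree $8$ in $x$, and they have the same coefficients of $1,x,x^2,x^3,x^8$. They also agree at $x=1$, $1/z$, $-1/q$ and $-1/(q^3z)$. Hence they are equal.
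\end{proof}

\begin{prop}\label{prop:GGbound}
For large admissible $m$, the matrices of $\GG(q)$ satisfy $|M_{m-1}|\ll1$.
\end{prop}

\begin{proof}
We first place the contours. Use the coordinate $v=m(s+(\alpha+1)/2)$, so that $-qe(s)=e(v/m)$. The zeros of $1+qQ^le(s)$ lie in $v\in\ZZ-\eta l/m$. By \eqref{eq:sk}, the point $s_k$ has coordinate
\[
v_k=(2k+p+3m+5\delta)/8,\qquad k\in\ZZ.
\]
Since $2.2\eta<1$, we can choose $s_k^*$ so that its coordinate $v_k^*$ lies in $\ZZ+[0.1\eta,\,1-2.1\eta]$ and $|v_k^*-v_k|\le2\eta$.

Let $\Delta(v)$ be the distance from $v$ to the real set $\ZZ-[0,2\eta]$. On $\mathcal C_k$ we have $\Delta(v)\ge\Delta(v_k^*)/\sqrt2$. Now $\Delta(v_k^*)\ge0.1\eta$, and if $p+m$ is odd then also $\Delta(v_k^*)\ge1/8-5\eta$. Thus, on $\mathcal C_k$,
\begin{equation}\label{eq:dist}
\Delta(v)\gg\eta,\qquad\text{and}\qquad\Delta(v)\gg1\quad\text{if $p+m$ is odd}.
\end{equation}

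For $n\le m+1$ the poles of $F_n^\sharp$ lie in $\ZZ-[0,2\eta]$, so $\Lambda_k(F_n)$ is defined. For $n<m$ the poles of $U_n(e(s))$ lie in $\ZZ-[0,\eta]$, which does not meet $[v_k^*,v_k^*+\eta]$. By Lemma~\ref{lem:cert} and Proposition~\ref{prop:mordell}(1), every sequence
\[
u_n=\sum_{k\in K}c_k\Lambda_k(F_n)
\]
satisfies \eqref{eq:rec}. By Proposition~\ref{prop:mordell}(2) and the values of $F_0$ and $F_1$, we can obtain both $(u_0,u_1)=(1,0)$ and $(u_0,u_1)=(0,1)$ with $|c_k|\le m^{-1/2}$. We claim that, with $Y=m|\Im s|$,
\begin{equation}\label{eq:claim}
|F_m^\sharp(s)|+|F_{m+1}^\sharp(s)|\le\sqrt m\,e^{O(1+Y)}\qquad(s\in\mathcal C_k).
\end{equation}
Given the claim, Proposition~\ref{prop:mordell}(3) shows that $u_m,u_{m+1}\ll1$ for both sequences. Then \eqref{eq:lommel} gives $|M_{m-1}^{-1}|\ll1$. This proves the proposition, because $|\det M_{m-1}|=1$.

To prove \eqref{eq:claim}, put $x=e(s)$, $X=Q^jx$, and
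\[
\Phi(j)=\frac{(X;Q)_m}{(-qX;Q)_m}\qquad(0\le j\le m).
\]
Apply Lemma~\ref{lem:prod} to the numerator and to the denominator, marking the data of the denominator by primes. We get
\[
\Phi=\frac{\phi_0}{\phi_0'}\,\frac{V}{V'}\,\exp(D_h-D_{h'}).
\]
Since $w'\equiv v\pmod1$, we have $|w'+\eta y_0'|\ge\Delta(v)$. If $p+m$ is odd we use $|w+\eta y_0|\le1+Y$. If $p+m$ is even, then $w\equiv v-\delta/2\pmod1$, and $|w+\eta|$ is the distance from $w+\eta$ to $\ZZ$. This gives $|w+\eta y_0|\le\Delta(v)+3\eta$. In both cases \eqref{eq:factor} and \eqref{eq:dist} show that $|\phi_0/\phi_0'|\le e^{O(1+Y)}$. This quotient has at most two jumps, so
\begin{equation}\label{eq:Phi}
\Phi=V_1\exp(D_h-D_{h'}),\qquad\|V_1\|_{\BV}\le e^{O(1+Y)}.
\end{equation}
In particular $|\Phi|\le e^{O(1+Y)}$.

By the definition of $F_n$,
\begin{align*}
F_m(X)&=X^{2m}\Phi(j)\Bigl(1+X+\frac{(1-Q^m)X^2}{1-X}\Bigr),\\
F_{m+1}(X)&=X^{2m+2}\Phi(j+1)\Bigl(1-qX+\frac{(1-Q^m)QX^2}{1+qX}\Bigr).
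\end{align*}
Multiply by $\gamma_jx^{4j}$ and sum over $0\le j<m$. The terms $1+X$ and $1-qX$ contribute at most $\sqrt m\,e^{O(1+Y)}$, by \eqref{eq:phase}, \eqref{eq:Phi} and Proposition~\ref{prop:gauss}.

We estimate the other terms by absolute values, using $|1-Q^m|\ll\eta/m$. As $j$ varies, $1-X$ is the factor $\phi_t(j)$ once for each $t$, and $1+qX$ is the factor $\phi_t'(j)$ once for each $t$. By \eqref{eq:factor}, a term with $t\ne0$ is at most $e^{O(1+Y)}/|t|$. For $t=0$, both $|\Phi(j)/\phi_0(j)|$ and $|\Phi(j+1)/\phi_0'(j)|$ are at most
\[
e^{O(1+Y)}/|\phi_0'(j)|\le e^{O(1+Y)}m/\eta.
\]
These terms therefore contribute at most $e^{O(1+Y)}\log m$ in total, and \eqref{eq:claim} follows.
\end{proof}

We now restate Theorem~\ref{thm:GG} and prove it. At roots of unity we follow the pattern of Schur's argument \cite{Schur}, with Lemma~\ref{lem:cert} in place of his explicit formulas.

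\begin{thm}
Let $|q|=1$. Then $\GG(q)$ converges if and only if $q$ is a root of unity whose order is odd or congruent to $4$ modulo $8$. It converges generally if and only if $q$ is a root of unity whose order is not congruent to $2$ modulo $4$.
\end{thm}

\begin{proof}
Suppose first that $q$ is not a root of unity. By Lemma~\ref{lem:adm} and Proposition~\ref{prop:GGbound}, $M_{m-1}$ is bounded along an infinite sequence of $m$, and hence so is $M_m$. Since $|\det M_{m-1}|=1$, Lemma~\ref{lem:crit} rules out general convergence.

Now let $q$ have order $d$, and let $m$ be the order of $Q=q^2$. Put $N=M_{m-1}$, so that $M_{n+m}=NM_n$. We have $\det N=\prod_{n<m}(-Q^n)=-1$. The trace of
\[
\prod_{n=0}^{m-1}\begin{pmatrix}1+qQ^nz&1\\Q^nz&0\end{pmatrix}
\]
is a polynomial in $z$ of degree at most $m$ that is invariant under $z\mapsto Qz$. Its lowest and highest coefficients show that it equals $1+q^{m^2}z^m$. So $N$ has trace $0$ if $d\equiv2\pmod4$, and trace $2$ otherwise.

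If $d\equiv2\pmod4$, then $N^2=I$. The sequence $M_n$ is periodic, and Lemma~\ref{lem:crit} rules out general convergence.

In the other cases $N$ has eigenvalues $1\pm\sqrt2$. Under iteration of $N$, every line except the eigenline for $1-\sqrt2$ tends to the eigenline for $1+\sqrt2$. Choosing periodic $v_n\ne w_n$ such that $f_n(v_n)$ and $f_n(w_n)$ avoid the exceptional line gives general convergence. If moreover $8\nmid d$, then $\sqrt2\notin\mathbb Q(q)$. So no $\cc_n$ is an eigenvector of $N$, and $\GG(q)$ converges.

Finally let $8\mid d$. Then $4\mid m$ and $\gamma_m=q^m=-1$. For each solution of $x_0^{4m}=-1$ put
\[
\Lambda(f)=\sum_{j=0}^{m-1}(\sigma^jf)(x_0),\qquad u_n=\Lambda(F_n).
\]
The poles of $F_n$ and $U_n$ satisfy $x^m=-1$, so $\Lambda$ is defined on these functions. Also $\Lambda\circ\sigma=\Lambda$. Thus $u_n$ satisfies \eqref{eq:rec}. Since
\[
F_{n+m}=x^{2m}\,\frac{1-x^m}{1+x^m}\,F_n,
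\]
equation \eqref{eq:lommel} shows that $(u_0,u_1)$ is zero or an eigenvector of $N$.

As $x_0$ varies, these vectors span $\CC^2$. Indeed, if $f\ne0$ is a polynomial of degree at most $3$, then $\Lambda(f)$ is a nonzero polynomial in $x_0$ of degree less than $4m$. On the other hand, invariance under $\sigma^{m/4}$ gives
\[
\Lambda(x^r)=\gamma_{m/4}\,Q^{rm/4}x_0^m\,\Lambda(x^r).
\]
Since $Q^{m/4}=\pm i$, at most one of $\Lambda(1),\dots,\Lambda(x^3)$ is nonzero, and so $u_0u_1=0$. It follows that $N$ is diagonal. Then $M_{km-1}=N^k$ is diagonal for every $k$, and the convergents take each of the values $0$ and $\infty$ infinitely often.
\end{proof}

\section{The Ramanujan--Selberg continued fractions}\label{sec:RS}

In this section we prove Theorem~\ref{thm:RS}. We treat the three fractions together by taking $b_n=1$ and
\[
a_n=q^{2n}+\epsilon_nq^n\qquad(n\ge1),
\]
where $\epsilon_n$ depends only on the parity of $n\in\ZZ$. The choices $(\epsilon_1,\epsilon_2)=(0,1)$, $(1,0)$ and $(1,1)$ give $S_1(q^2)$, $S_2(q)$ and $S_3(q)$. Put $L=4$ in the first two cases and $L=3$ in the third.

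\begin{prop}\label{prop:schur}
For $N\ge0$, each of $A_{N-1}$ and $B_{N-1}$ is a sum of two terms $\Lambda((x;Q)_N)$, where each $\Lambda$ is a theta functional of level $L$ that may depend on $N$.
\end{prop}

\begin{proof}
Let $G_N(k)$ be the Gaussian binomial coefficient $\qbinom{N}{(N-k)/2}$ in base $Q$, taken to be $0$ unless $(N-k)/2\in\{0,\dots,N\}$. Put $E_N(k)=G_N(k)+G_N(k+1)$. The two Pascal relations are
\[
G_{N+1}(k)=G_N(k\pm1)+q^{N+1\mp k}G_N(k\mp1).
\]
Using them twice, we obtain for $N\ge1$
\begin{align*}
E_{N+1}(k)-E_N(k)&=q^{N+1-k}G_N(k-1)+q^{N+2+k}G_N(k+2)\\
&=q^{2N}E_{N-1}(k)+q^{N+1-k}G_{N-1}(k-2)+q^{N+2+k}G_{N-1}(k+3).
\end{align*}

Let $\psi:\ZZ\to\CC$ satisfy
\begin{equation}\label{eq:psi}
\psi(k)=\begin{cases}q^{k-1}\psi(k-3)&\text{if }\epsilon_{k+1}=1,\\-q^{2k-4}\psi(k-5)&\text{if }\epsilon_{k+1}=0.\end{cases}
\end{equation}
Then for every $k$,
\[
q^{-k-1}\psi(k+2)+q^{k-1}\psi(k-3)=\epsilon_{k+1}\bigl(\psi(k)+\psi(k-1)\bigr).
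\]
Put $Z_N=\sum_k\psi(k)E_N(k)$. Since $G_{N-1}(k)\ne0$ forces $\epsilon_{k+1}=\epsilon_N$, we have
\begin{align*}
Z_{N+1}-Z_N-q^{2N}Z_{N-1}&=q^N\sum_kG_{N-1}(k)\bigl(q^{-k-1}\psi(k+2)+q^{k-1}\psi(k-3)\bigr)\\
&=\epsilon_Nq^NZ_{N-1}.
\end{align*}
So $Z_N$ satisfies the recurrence of $A_{N-1}$ and $B_{N-1}$. Its initial values are given by $Z_0=\psi(0)+\psi(-1)$ and $Z_1-Z_0=\psi(1)+\psi(-2)$.

The map that sends $k$ to $k-3$ or $k-5$, as in \eqref{eq:psi}, is a bijection of $\ZZ$. We may prescribe $\psi$ freely at one point of each orbit. In each of the three cases the orbit of $0$ contains none of $-2,-1,1$, and the orbit of $1$ contains neither $-1$ nor $0$. If the orbit of $1$ contains $-2$, then $\psi(-2)=\psi(1)$. Taking $\psi$ supported on one of these two orbits, we obtain $(Z_0,Z_1)=(1,1)$ or $(0,1)$ with $|\psi|\le1$. Then $Z_N=A_{N-1}$ or $Z_N=B_{N-1}$, respectively.

Finally, $Z_N=\sum_r\qbinom Nr(\psi(N-2r)+\psi(N-1-2r))$. By the $q$-binomial theorem this is a sum of two terms $\Lambda((x;Q)_N)$, where
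\[
\Lambda(x^r)=(-1)^rQ^{-\binom r2}\psi(N'-2r),\qquad N'\in\{N,N-1\}.
\]
Two applications of \eqref{eq:psi} give $\psi(k)=\omega q^{(L-1)k}\psi(k-2L)$, where $|\omega|=1$ and $\omega$ depends on $k$ only through its parity. Hence $\Lambda(x^r)=e(\beta)Q^r\Lambda(x^{r+L})$ for a real $\beta$ independent of $r$. This says that $\Lambda\circ\sigma=\Lambda$.
\end{proof}

\begin{remark}
The sums $Z_N$ are modeled on Schur's polynomial identities \cite{Schur}, which correspond to $\epsilon_1=\epsilon_2=0$ in \eqref{eq:psi}.
\end{remark}

Since $q^m=(-1)^pe(\delta/2)$, the partial numerator $a_m$ is small when $p$ is odd and $\epsilon_m=1$. In this case we call $m$ \emph{singular}. Otherwise $|a_m|\ge1$.

\begin{lem}\label{lem:det}
We have $|\det M_{m-1}|\gg1$. If $m$ is singular, then $|\det M_{m-1}|\gg\sqrt m$.
\end{lem}

\begin{proof}
Let $\Pi_0$ and $\Pi_1$ be the products of $|1+q^l|$ over the integers $|l|<m$ with $l\equiv m$ and with $l\not\equiv m\pmod2$, respectively. Since $|1+q^l|=|1+q^{-l}|$,
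\[
|\det M_{m-1}|^2\ge\tfrac12\,\Pi_0^{\epsilon_m}\,\Pi_1^{\epsilon_{m+1}}.
\]
For $0<|l|<m$ we have $|1+q^l|\ge\frac12|1-Q^l|\ge2\|l\alpha\|\ge1/m$. By Lemma~\ref{lem:prod} and the boundedness of $D_h$, if $|x|=1$ then $|(x;Q)_m|$ is at least a constant times $m$ times the smallest modulus of its factors. Therefore
\begin{align*}
\Pi_1&=|(-q^{1-m};Q)_m|\gg1,\\
|1+q^m|\,\Pi_0&=|(-q^{-m};Q)_m|\gg\min(1,\,m|1+q^m|).
\end{align*}
Thus $\Pi_0\gg1$ in all cases. If $p$ is odd, then $|1+q^m|\ll1/m$, and so $\Pi_0\gg m$.
\end{proof}

We can now prove Theorem~\ref{thm:RS}, which we repeat for convenience.

\begin{thm}
If $|q|=1$ and $q$ is not a root of unity, then none of $S_1(q)$, $S_2(q)$, $S_3(q)$ converges generally.
\end{thm}

\begin{proof}
It is enough to treat $S_1(q^2)$, $S_2(q)$ and $S_3(q)$ for all such $q$. Let $m$ be large and admissible. By Propositions~\ref{prop:schur} and \ref{prop:theta},
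\[
|\cc_m|\ll1,\qquad|\cc_{m-1}|\ll1,\qquad|\cc_{m-2}|\ll\sqrt m.
\]
Hence $|M_m|\ll1$ and $|M_{m-1}|\ll\sqrt m$. If $m$ is not singular, then $\cc_{m-2}=(\cc_m-\cc_{m-1})/a_m$ is bounded, so $|M_{m-1}|\ll1$. In both cases Lemma~\ref{lem:det} gives
\[
|M_{m-1}|\,|M_m|\ll|\det M_{m-1}|.
\]
The theorem follows from Lemmas~\ref{lem:adm} and \ref{lem:crit}.
\end{proof}

Only finitely many values of $L$ and $\kappa$ were used in Sections~\ref{sec:GG} and \ref{sec:RS}. The constant $C$ in Lemma~\ref{lem:crit} is therefore absolute, which gives the uniform bound stated in the introduction.

\section{Open problems}\label{sec:open}

Our treatment of \eqref{eq:Jackson} depends on the special values $c=z=-q$, for which the well-poised summand $F_n$ is a rational function. For general parameters the weights are no longer of the form required by Proposition~\ref{prop:gauss}.

\begin{problem}
Let $|c|=|z|=|Q|=1$, where $Q$ is not a root of unity. Can the continued fraction in \eqref{eq:Jackson} converge?
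\end{problem}

The same question can be asked for the Hahn--Exton $q$-Bessel functions, whose ratio counts connected skew shapes; see \cite{KS}.

\begin{problem}
Determine the triples $(x,y,q)$ with $|x|=|y|=|q|=1$ for which
\[
\cfrac{qxy}{1-q(x+y)-\cfrac{q^3xy}{1-q^2(x+y)-\cfrac{q^5xy}{\cdots}}}
\]
converges.
\end{problem}

Our estimates concern only the indices next to an admissible integer.

\begin{problem}
Describe the set of limit points of the convergents of $\GG(q)$ for almost every $q$ on the unit circle.
\end{problem}

\end{document}
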